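\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\dv}{\operatorname{dvg}}

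\begin{document}

\title[Automorphisms of plurianticanonical surfaces]{Infinitesimal deformations of automorphisms of plurianticanonical rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphism of a rational surface $X$ carrying an arbitrary plurianticanonical divisor. We compute the characteristic polynomial of $f$ on $\HH^1(X,\T X)$. When $f$ has positive entropy, we show that it is formally linearizable on the space of deformations along which the divisor persists. If its multiplier is not a root of unity, we obtain the exact number of moduli of a minimal pair $(X,f)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many known automorphisms of rational surfaces with positive entropy preserve a meromorphic two-form up to a constant (\emph{see} \cite{Mc,Bl,BK2,BK3}). Their deformations were studied by Grivaux \cite{Gr}. An automorphism $f$ of a rational surface $X$ without nonzero holomorphic vector field acts on the Kuranishi space $\mathcal B_X$, and its fixed scheme $Z_f$ is the base of the universal deformation of $(X,f)$. The number of moduli $\mathrm m(X,f)=\dim Z_f$ is therefore controlled by the characteristic polynomial $Q_f$ of $f_*$ on $\HH^1(X,\T X)$.

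The main theorem of \cite{Gr} computes $Q_f$ when $X$ has a smooth or cuspidal anticanonical curve of negative self-intersection, and a variant treats reduced cycles. The case of plurianticanonical divisors, starting with Coble surfaces, is left open there. In this paper we solve it, with no restriction on the index, the singularities or the multiplicities of the divisor.

\medskip
We begin with some notation. Let $\sigma$ be a nonzero meromorphic section of $\K_X^{-r}$ such that $f_*\sigma=\delta\sigma$; we call $\delta$ the \emph{multiplier}. If $|-r\K_X|\ne\varnothing$, any eigenvector of $f$ in $\HH^0(X,\K_X^{-r})$ will do. Write
\[
\Delta=\tfrac1r\operatorname{div}(\sigma)=\textstyle\sum_i a_iD_i,\qquad D=\operatorname{Supp}\Delta,\qquad U=X\setminus D .
\]
An equivariant blowup multiplies $Q_f$ by an explicit factor (\emph{see} \eqref{blowup}), so there is no loss in assuming that $D$ has simple normal crossings. The local $r$-th roots of $\sigma$ span a local system $L\subset \K_U^{-1}$ of rank one, preserved by $f$. Its cohomology is an eigenspace in the cohomology of a cyclic cover of $U$ and has a Hodge filtration. Let $\Pi_k$ be the characteristic polynomial of $f_*$ on $F^1\HH^k(U,L)$. We put
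\[
A=\lceil\Delta\rceil-D,\qquad W=\K_X^{-1}(-D),\qquad V=W(-A),\qquad \N=\textstyle\bigoplus_i\N_{D_i/X},
\]
and let $A_+$, $A_-$ be the positive and negative parts of $A$. For an equivariant coherent sheaf $\mathcal F$, let $\theta(\mathcal F)=\prod_q\det\big(x-f_*\,|\,\HH^q(X,\mathcal F)\big)^{(-1)^{q+1}}$.

\begin{theoalph}\label{A}
Let $X$ be a rational surface without nonzero holomorphic vector field, and let $f$ and $\sigma$ be as above, $D$ having simple normal crossings. Then
\[
Q_f=\frac{\Pi_2}{(x-1)\,\Pi_1\,\Pi_3}\cdot\frac{\theta(W_{|A_+})}{\theta(V_{|A_-})}\cdot\theta(\N).
\]
\end{theoalph}

The first factor is Hodge-theoretic, and the others only involve line bundles on curves supported on $D$. For an irreducible anticanonical curve $C$ we recover \cite[Theorem A]{Gr} with one correction: all the eigenvalues given there must be multiplied by $\delta$. The reason is that the isomorphism $\K_X\simeq\OO_X(-C)$ is equivariant only up to this factor (\emph{see} \S\ref{irred}).

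\medskip
In the rest of this introduction, $X$ is plurianticanonical, $f$ has positive entropy $\log\lambda_1(f)$, $r$ is the least integer such that $|-r\K_X|\neq\varnothing$, and $\sigma$ is holomorphic. Then $\Delta$ is unique, and $D$ has simple normal crossings unless $\Delta$ is a reduced anticanonical curve. When $D$ has simple normal crossings, let $\M\subset\mathcal B_X$ be the locus over which all the curves $D_i$ deform. Our second result identifies the eigenvalues.

\begin{theoalph}\label{B}
\begin{enumerate}
\item[(i)] If $r=1$, then $\delta$ is a root of unity or a Galois conjugate of $\lambda_1(f)$. Each root of $Q_f$ is $\delta$ times a conjugate of $\lambda_1(f)$, or has a positive power in $\delta^{\Z}$. In particular, the roots of $Q_f$ are algebraic units.
\item[(ii)] If $r\ge2$, then $\delta$ is a root of unity, and the whole group $\Aut(X)$ acts on $\M$ through a finite group. The roots of $Q_f$ that are not roots of unity come from the spaces $\HH^1(D_i,\N_{D_i/X})$, where $D_i$ lies in a connected component of $D$ that is a chain.
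\end{enumerate}
\end{theoalph}

The spectrum of $f_*$ only gives an upper bound for $\mathrm m(X,f)$. To produce deformations, we determine the nonlinear action of $f$ on $\M$. Let $\mu$ and $\nu$ be the dimensions of the fixed spaces of $f_*$ in $\HH^1(X,\T X(-\log D))$ and in $\HH^1(X,\N)$.

\begin{theoalph}\label{C}
Assume that $D$ has simple normal crossings. Then $\M$ is smooth, and $f$ acts on it by a diagonal linear map in suitable formal coordinates. Hence $Z_f\cap\M$ is smooth of dimension $\mu$, and
\[
\mu\le\mathrm m(X,f)\le\mu+\nu .
\]
If $\nu=0$, then $Z_f$ is smooth and contained in $\M$.
\end{theoalph}

For multipliers of infinite order this leads to a complete answer.

\begin{theoalph}\label{D}
Assume that $\delta$ is not a root of unity, so that $r=1$.
\begin{enumerate}
\item[(i)] If $\Delta$ is reduced, then $Q_f(1)\ne0$ and $(X,f)$ is rigid.
\item[(ii)] Assume that $\Delta$ is not reduced and that $D$ contains no $(-1)$-curve, as is the case if $(X,f)$ is minimal. Then $D$ is a star-shaped tree, $f$ has finite order on its central curve $E$, and $Z_f$ is smooth of dimension $s-3$. Here $s$ is the number of points of $E/\langle f\rangle$ that are branch points of the quotient map or images of nodes of $D$.
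\end{enumerate}
\end{theoalph}

In particular, the quadratic maps for which \cite[Theorem B]{Gr} gives the bound $\mathrm m(X,f)\le3-|\tau|$ are all rigid. In \S\ref{examples} we also describe the representation of $\Aut(X)$ on $\HH^1(X,\T X)$ for Coble surfaces with smooth boundary, and we explain the eigenvalues of infinite order in the computer calculation of \cite[\S6]{Gr}.

\medskip
Periods of the two-form go back to Looijenga \cite{Lo} and Sakai \cite{Sa}. For reduced cubics, the relation between $\delta$ and $\lambda_1(f)$ is due to McMullen \cite{Mc}. Stokes, Mase, Willox and Grammaticos \cite{SMWG} use periods for non-reduced anticanonical divisors to explain why $\lambda_1(f)$ appears in the evolution of the parameters of a family. When some $a_i$ exceeds $1$, periods no longer give coordinates on $\M$ in general, and the main point of Theorem \ref{C} is to control the missing directions. Unobstructedness for reduced normal crossing anticanonical curves is known (\emph{see} \cite{Ra}). For Coble surfaces, the finiteness in Theorem \ref{B}(ii) is a classical consequence of the theory of K3 surfaces (compare \cite{CD}). Lemma \ref{structure} is in substance contained in \cite{DJS,Zh}, and our use of cyclic covers follows \cite{EV}.

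Two cases remain outside our results. We say nothing on automorphisms without invariant form, such as those of \cite[Theorem 4.2]{BK1}. And if $\nu>0$ we only bound $\mathrm m(X,f)$; we show in \S\ref{obstructed} that $Z_f$ can then be singular.

\section{Preliminary results}

\subsection{Background}\label{background}
$ $\par\medskip
-- Throughout, $X$ is a smooth complex projective rational surface with $\HH^0(X,\T X)=0$. The groups $\HH^1(X,\OO_X)$, $\HH^2(X,\OO_X)$ and $\HH^2(X,\T X)$ vanish, and the Kuranishi family is universal with smooth base \cite[\S2, \S3.1]{Gr}. Automorphisms act on sections and on cohomology by pushforward. We write $P_f$ for the characteristic polynomial of $f_*$, or equivalently of $f^*$, on $\NS(X)$.

\medskip
-- If $X'\to X$ is the blowup of a finite $f$-invariant set $\Lambda$, there is an equivariant exact sequence \cite[\S5.1]{Gr}
\begin{equation}\label{blowup}
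0\to\textstyle\bigoplus_{p\in\Lambda}\T_pX\to\HH^1(X',\T X')\to\HH^1(X,\T X)\to0 .
\end{equation}

-- If $f$ has positive entropy, then $f_*$ is semisimple on $\NS(X)$, and $P_f$ is the product of the minimal polynomial of the unit $\lambda_1(f)$ and of cyclotomic polynomials. On any projective surface, the periodic curves of such an automorphism have negative definite intersection matrix. A projective surface with such an automorphism and with $\HH^1(\OO)\neq 0$ is a blowup of a torus. \emph{See} \cite{Ca} and \cite[\S2]{Zh}. In the rational case the vanishing of $\HH^0(X,\T X)$ is automatic \cite[\S3.1]{Gr}.

\medskip
-- Let $g$ be an automorphism of $\mathbb P^1$ with a fixed point $p$ of multiplier $\alpha$. Let $M$ be an equivariant line bundle of degree $-e$, and suppose that $g$ acts on $M_p$ by $\gamma$. Filtering by the order at $p$, we find that the eigenvalues of $g_*$ are
\begin{equation}\label{P1}
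\gamma\alpha^j\ \ (0<j<e)\ \text{ on }\HH^1(M),\qquad \gamma\alpha^j\ \ (e\le j\le0)\ \text{ on }\HH^0(M).
\end{equation}
At any other fixed point, the multiplier is $\alpha^{-1}$ and $g$ acts on the fiber by $\gamma\alpha^e$.

\subsection{Negative plurianticanonical divisors}

We say that $X$ is \emph{negative} if $-\K_X$ is $\Q$-linearly equivalent to an effective $\Q$-divisor $\Delta$ whose support $D$ has negative definite intersection matrix. A plurianticanonical surface with an automorphism of positive entropy is negative, since the divisor of an eigenvector consists of periodic curves.

An effective $\Q$-divisor $B$ that is numerically equivalent to a $\Q$-divisor $B'$ supported on $D$ is equal to $B'$. Indeed, write $B-B'=G_+-G_-$ with $G_\pm$ effective without common component. Then $G_-$ is supported on $D$ and $G_-^2=G_+\cdot G_-\ge0$, so $G_-=G_+=0$.

In particular $\Delta$ is unique. On a negative surface, $r$ always denotes the least integer such that $r\Delta$ is integral, and $\sigma$ spans $\HH^0(X,\K_X^{-r})$. The multiplier is a character $\delta\colon\Aut(X)\to\C^\times$. By a \emph{tree} we mean a simple normal crossing tree of smooth rational curves. A component is \emph{branching} if it meets at least three others.

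\begin{lem}\label{structure}
Let $X$ be negative. If $r=1$, then $D$ is connected. Either $D$ is a disjoint union of trees, or $r=1$ and $\Delta=D$. In the second case, after at most three $\Aut(X)$-equivariant blowups, the surface is still negative and $D$ is a smooth elliptic curve, a cycle, or a tree made of a central curve and three curves of self-intersection at most $-2$ meeting it.
\end{lem}

\begin{proof}
If $r=1$, connectedness follows from $\HH^1(X,\OO_X(-\Delta))=\HH^1(X,\K_X)=0$. If $D$ is not a union of trees, it contains a connected curve $C$ of positive arithmetic genus. As $X$ is rational, $|\K_X+C|$ contains a divisor $B$, and $B=C-\Delta$ by the remark above. Hence $\Delta$ is integral and reduced.

A connected reduced anticanonical curve is irreducible of arithmetic genus one, a cycle, two tangent rational curves, or three concurrent ones \cite[\S3.1.2]{Gr}. We blow up a node of an irreducible curve once, a triple point once, a tangency twice and a cusp three times. In the last three cases the central curve has coefficient $2$ and the others have coefficient $1$.
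\end{proof}

Suppose that $g\in\Aut(X)$ fixes a component $E$ of $D$ pointwise. It acts on $\N_{E/X}$ by a scalar $\beta$. Writing $\sigma=u\,y^{ra_E}(\partial_x\wedge\partial_y)^r$ at a general point of $E=\{y=0\}$, we get
\begin{equation}\label{deltabeta}
\delta(g)=\beta^{\,r(1-a_E)} .
\end{equation}
We call \emph{local eigenvalues} of $g$ along a component $D_i$ preserved by $g$ its eigenvalues on the spaces $\HH^q(D_i,M_{|D_i})$, where $M$ is a product of powers of $\K_X$ and of the $\OO_X(D_j)$.

\begin{lem}\label{tree}
Let $X$ be negative, and let $D'$ be a connected component of $D$ that is a tree.
\begin{enumerate}
\item[(i)] If some component of $D'$ has $a_i>1$, which is the case if $r=1$, then $D'$ has a branching component $E$ with $a_E>1$.
\item[(ii)] Let $g$ preserve each component of $D$, and let $E\subset D'$ be branching. Then $g$ fixes $E$ pointwise, and all its local eigenvalues along $D'$ are powers of $\beta$.
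\item[(iii)] If moreover $\beta$ is not a root of unity, each branch issuing from $E=D_0$ is a chain $D_1,\dots,D_\ell$. Put $e_i=-D_i^2$, $t_0=0$, $t_1=1$ and $t_{i+1}=e_it_i-t_{i-1}$. Then $t_1,\dots,t_{\ell+1}$ are positive. For $i\geq1$, $g$ has exactly two fixed points $p_{i-1}=D_{i-1}\cap D_i$ and $p_i$ on $D_i$. At $p_i$ it acts on $\T D_i$ by $\beta^{-t_i}$ and on $\N_{D_i/X}$ by $\beta^{t_{i+1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_i$ be the number of neighbors of $D_i$. We have
\begin{equation}\label{adj}
\K_X+D\equiv\textstyle\sum_j(1-a_j)D_j,\qquad(\K_X+D)\cdot D_i=v_i-2 .
\end{equation}
Looking at an end of the tree, we see that the $a_i$ cannot all be equal to $1$ on $D'$. Let $G=\sum(a_i-1)D_i$, the sum being over the components of $D'$ with $a_i>1$. Then $(\K_X+D)\cdot G\ge-G^2>0$, which gives (i).

In (ii), $g$ fixes three points of $E$. At a node, the tangent line of each component is the normal line of the other. So \eqref{P1}, applied to normal bundles, shows step by step that the eigenvalues of $\mathrm dg$ at all fixed points of $D'$ are powers of $\beta$. Applying \eqref{P1} again gives (ii).

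The same computation gives the exponents in (iii). The integer $t_{i+1}$ is the determinant of the opposite of the intersection matrix of $D_1,\dots,D_i$, so it is positive. By induction, $g$ has only two fixed points on each $D_i$, so $D_i$ has at most two neighbors.
\end{proof}

\section{Action of automorphisms on first order deformations}

\subsection{The general formula}

We first work in the setting of Theorem \ref{A}. Let $\Omega^p=\Omega^p_X(\log D)$ and $\cT=\T X(-\log D)$, so that $\Omega^2=W^{-1}$ and $\cT=\Omega^1\otimes W$. Let $\nabla$ be the flat connection on $\K_U^{-1}$ whose horizontal sections form $L$. It is logarithmic on $W$ and on $V$, with residues $1-a_i$ and $\lceil a_i\rceil-a_i$ along $D_i$ respectively. For $M=V$ or $W$, let $\DR(M)=\Omega^\bullet\otimes M$, and let $F^1\DR(M)$ be its part of degree $\ge1$. Thus
\[
\DR(W)=\big[\,W\to\cT\xrightarrow{\ \dv\ }\OO_X\,\big],\qquad \dv(v)=-\frac1r\,\frac{\mathcal L_v\sigma}{\sigma},
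\]
where $\mathcal L_v$ is the Lie derivative. We use two standard facts, with $j\colon U\to X$ the inclusion.

\medskip
-- If no residue of $M$ is a positive integer, then $\DR(M)$ is quasi-isomorphic to $Rj_*L$ \cite[Ch.~II]{De1}.

\medskip
-- The residues of $V$ lie in $[0,1)$, and the Hodge spectral sequence of $\DR(V)$ degenerates at $E_1$ \cite[Theorem 3.2]{EV}. Thus $\HH^q(X,\Omega^p\otimes V)=\mathrm{gr}_F^p\HH^{p+q}(U,L)$.

\begin{proof}[Proof of Theorem \ref{A}]
The function $\theta$ is multiplicative on exact sequences. We claim that for every equivariant coherent sheaf $\mathcal F$ supported on $D$,
\begin{equation}\label{koszul}
\theta(\Omega^1\otimes\mathcal F)=\theta(\mathcal F)\,\theta(\Omega^2\otimes\mathcal F).
\end{equation}
By d\'evissage, we may assume that $\mathcal F$ is the direct image of a sheaf on $S$, where $S$ is the normalization of $D$ or the reduced set of its nodes. The residue in the first case, and the sum of the two residues in the second, give an equivariant surjection $\Omega^1_{|S}\to\OO_S$. Its kernel is $\Omega^2_{|S}$, and the claim follows.

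Both $W$ and $V$ contain $W(-A_+)$, with quotients $W_{|A_+}$ and $V_{|A_-}$. Applying \eqref{koszul} to these quotients, we get
\[
\frac{\theta(\cT)}{\theta(\Omega^1\otimes V)}=\frac{\theta(W_{|A_+})}{\theta(V_{|A_-})}\cdot\frac{\theta(\OO_X)}{\theta(\Omega^2\otimes V)}.
\]
We have $\theta(\OO_X)=1/(x-1)$. As $U$ is not compact, $\HH^4(U,L)=0$, so the degeneration gives $\theta(\Omega^1\otimes V)/\theta(\Omega^2\otimes V)=\Pi_2/(\Pi_1\Pi_3)$. Finally, the sequence $0\to\cT\to\T X\to\N\to0$ gives $Q_f=\theta(\T X)=\theta(\cT)\,\theta(\N)$.
\end{proof}

\subsection{Periods and polar parts}\label{periods}

From here to the end of \S\ref{linear}, \emph{$X$ is negative and $D$ has simple normal crossings}. All the $a_i$ are positive, so $A$ is effective and the residues of $W$ are less than $1$.

Since $\HH^0(X,\N)=0$, the deformations of $X$ together with the $D_i$ are represented by a subspace $\M\subset\mathcal B_X$, with tangent space $\HH^1(X,\cT)$. Since $\HH^1(X,\OO_X)=0$, the section $\sigma$ extends to each such deformation, with divisor $\sum ra_i\cD_i$, uniquely up to a unit of the base. So the deformations of $(X,D,\sigma)$ are represented by a germ $\widetilde\M\simeq\M\times(\C^\times,1)$. An automorphism $g$ acts on $\widetilde\M$ by changing the marking and rescaling $\sigma$. It then acts on the universal family with $g_*\sigma=\delta(g)\sigma$.

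Let $(\mathcal X,\cD,\sigma)$ be a deformation over a local Artinian algebra $R$. Let $\mathcal A$, $\cV$, $\cW$ be the relative versions of $A$, $V$, $W$. The local roots of $\sigma$ lift uniquely, so the relative connection has $L\otimes R$ as its sheaf of horizontal sections on $U$. The relative complexes $\DR(\cV)\subset\DR(\cW)$ have $R$-flat terms. By induction on the length of $R$, both are quasi-isomorphic to $Rj_*L\otimes R$. Their quotient is therefore exact, that is,
\begin{equation}\label{quot}
F^1\DR(\cW)/F^1\DR(\cV)\simeq\cW_{|\mathcal A}[-1].
\end{equation}
Put $\mathbb T_R=\mathbb H^2(F^1\DR(\cW))$ and $\mathbb T=\mathbb T_\C$. The inclusion of $F^1\DR(\cW)$ in $\DR(\cW)$, and the restriction to $\mathcal A$ followed by \eqref{quot}, give two maps
\[
\per\colon\mathbb T_R\to\HH^2(U,L)\otimes R,\qquad\pol\colon\mathbb T_R\to\HH^1(\cW_{|\mathcal A}).
\]

A cocycle for $\mathbb T_R$ consists of relative logarithmic vector fields $v_{ab}$ and functions $h_a$ whose differences are the divergences of the $v_{ab}$. These are exactly the data needed to reglue $\mathcal X$ and rescale $\sigma$ over $R[\varepsilon]$. So $\mathbb T_R$ classifies the extensions of the deformation to $R[\varepsilon]$. For a derivation $\xi$ of $R$, choose local lifts $\xi_a$ to $\mathcal X$ preserving the ideal of $\cD$. The Kodaira--Spencer class $\kappa(\xi)\in\mathbb T_R$ is represented by $(\xi_b-\xi_a,\dv\xi_a)$.

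Let $\wp\in\HH^2(U,L)\otimes R$ be the class of the section $1$ of the last term of $\DR(\cW)$. It is the period of the multivalued two-form $\sigma^{-1/r}$. The \v Cech formula for the Gauss--Manin connection \cite{KO} reads
\begin{equation}\label{GM}
\per\,\kappa(\xi)=(1\otimes\xi)\,\wp .
\end{equation}

\begin{pro}\label{torelli}
\begin{enumerate}
\item[(i)] For every $R$, the map $(\per,\pol)$ is injective on $\mathbb T_R$.
\item[(ii)] There are exact sequences of $\Aut(X)$-modules
\begin{gather*}
0\to F^1\HH^2(U,L)\to\mathbb T\to\HH^1(W_{|A})\to0,\qquad 0\to\C\to\mathbb T\to\HH^1(X,\cT)\to0,\\
0\to\HH^1(X,\cT)\to\HH^1(X,\T X)\to\HH^1(X,\N)\to F^1\HH^3(U,L)\to0 .
\end{gather*}
\item[(iii)] The germs $\widetilde\M$ and $\M$ are smooth.
\end{enumerate}
\end{pro}

\begin{proof}
The length of each $E_1$ term for $\DR(\cV)$ is at most $\operatorname{length}(R)$ times the corresponding dimension on the central fiber, while equality holds for the abutment. So the spectral sequence degenerates over $R$ as well. Hence the composition
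\[
\mathbb H^k(F^1\DR(\cV))\to\mathbb H^k(F^1\DR(\cW))\to\HH^k(U,L)\otimes R
\]
is injective for all $k$. A class killed by $\pol$ comes from $\mathbb H^2(F^1\DR(\cV))$, and (i) follows.

For $R=\C$, this injectivity splits the long exact sequence attached to \eqref{quot} into short ones. We get the first sequence of (ii), and an isomorphism $\mathbb H^3(F^1\DR(W))\simeq F^1\HH^3(U,L)$. Since $F^1\DR(W)=[\cT\to\OO_X]$ and $\HH^0(X,\cT)=0$, we get the second sequence and $\HH^2(X,\cT)\simeq F^1\HH^3(U,L)$. The third comes from $0\to\cT\to\T X\to\N\to0$.

By the $T^1$-lifting theorem \cite{Ka}, $\widetilde\M$ is smooth if, for every deformation over $R=\C[t]/t^{n+1}$, the restriction $\mathbb T_R\to\mathbb T_{R/t^n}$ is onto. The obstruction is a connecting map with values in $\mathbb H^3(F^1\DR(W))$, which injects into $\HH^3(U,L)$. There it becomes the connecting map for the full complex $\DR(\cW)$. The latter vanishes, because $\HH^2(U,L)\otimes R\to\HH^2(U,L)\otimes R/t^n$ is onto.
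\end{proof}

\subsection{The action on twisted cohomology}

Let $\widetilde U=\{\tau\in\K_U^{-1}:\tau^r=\sigma\}$. It is a cyclic \'etale cover of $U$, connected because $r$ is minimal. Let $Y$ be the minimal resolution of the normalization of $X$ in $\widetilde U$. The boundary $Y\setminus\widetilde U$ has simple normal crossings. Every $g\in\Aut(X)$ lifts to $Y$, and each lift multiplies the tautological section $\tau$ by an $r$-th root of $\delta(g)$.

\begin{lem}\label{coh}
\begin{enumerate}
\item[(i)] If $r=1$, then $F^1\HH^2(U,L)=\HH^2(U,L)\simeq\delta\otimes\big(\NS_\C(X)/\langle D_i\rangle\oplus H\big)$, where $\Aut(X)$ acts on $H$ through a finite group. If $D$ is a tree, then $H=0$.
\item[(ii)] If $r\ge2$, there is a finite subgroup $G$ of $\mathrm{GL}(\HH^2(U,L))$ such that every $g$ acts as an element of $G$ times an $r$-th root of $\delta(g)$.
\end{enumerate}
In particular, an automorphism of positive entropy acts semisimply on $\HH^2(U,L)$.
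\end{lem}

\begin{proof}
The space $\HH^2(U,L)$ is the part of $\HH^2(\widetilde U,\C)\otimes\C\tau$ fixed by the deck group. Deligne's splitting of a mixed Hodge structure is functorial \cite[1.2.11]{De2}, so $\HH^2(\widetilde U,\C)$ is isomorphic as a module to the sum of its weight graded pieces. The pieces of weights $3$ and $4$ embed in the $\HH^1$ of the boundary curves and in a space spanned by the nodes. Automorphisms act on them through finite groups, and they vanish if the boundary is a tree. The piece of weight $2$ is the quotient of $\HH^2(Y,\C)$ by the boundary classes. This gives (i), since then $Y=X$ and $\mathrm{gr}^0_F\HH^2=\HH^2(X,\OO_X)=0$.

If $r\ge2$, only a nontrivial eigenspace of the deck group contributes. It lies in the orthogonal complement of the invariant part of $\HH^2(Y,\Q)$. The invariant part contains an ample class, so its complement is a Hodge structure polarized by the intersection form. The lifts commute with the deck group and preserve the lattice, the Hodge structure and the form. Hence they act on this complement through a finite group.
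\end{proof}

\section{Deformations preserving the plurianticanonical divisor}\label{linear}

\subsection{Formal vector fields along the divisor}

An automorphism of positive entropy is not contained in an algebraic group. Its restrictions to the thickenings of $D$ are, and this produces vector fields along $D$.

\begin{lem}\label{fields}
Let $(\mathcal X,\cD,\sigma)$ be a deformation over a local Artinian algebra $R$. Let $\Gamma$ be a group of automorphisms of the complex space $\mathcal X$ preserving the subalgebra $R$, the divisor $\cD$ and the line $\C\sigma$. Let $\widehat\OO$ be the completion of $\OO_{\mathcal X}$ along $\cD$.
\begin{enumerate}
\item[(i)] For $g\in\Gamma$, let $\xi$ be the logarithm of the unipotent part of $g$ acting on $R$. Then $\xi$ extends to a derivation $v$ of $\widehat\OO$ preserving the ideal of $\cD$, with $\dv v=0$.
\item[(ii)] If $R=\C$ and $\delta(\Gamma)$ is infinite, there is a derivation $v$ of $\widehat\OO$ preserving the ideal of $D$, with $\dv v=1$.
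\end{enumerate}
\end{lem}

\begin{proof}
By negative definiteness, there is an integral divisor $Z=\sum z_iD_i$ such that $Z\cdot D_i$ is positive and independent of $i$. It is $\Gamma$-invariant, and $\sum z_i\cD_i$ is ample on the projective scheme $k\cD$ for every $k\geq1$. The automorphisms of a projective scheme preserving the class of an ample line bundle form a linear algebraic group. Let $H_k$ be the Zariski closure of the image of $\Gamma$ in this group.

The group $H_k$ preserves the subschemes $k'\cD$ for $k'\le k$, as well as $R\subset\HH^0(\OO_{k\cD})$, since these are closed conditions. The restrictions $H_{k+1}\to H_k$ are surjective morphisms of algebraic groups. The restriction of $\K_{\mathcal X/R}$ to $k\cD$ is the determinant of the restriction of $\Omega^1_{(k+1)\cD/R}$. Thus $H_{k+1}$ acts algebraically on $\HH^0(k\cD,\K_{\mathcal X/R}^{-r})$. It preserves the line spanned by $\sigma$, which is nonzero for large $k$, and so $\delta$ extends to a character of $H_{k+1}$.

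Any compatible sequence of elements $v_k\in\operatorname{Lie}H_k$ therefore defines a derivation $v$ of $\widehat\OO$ preserving $R$ and the ideal of $\cD$. Its divergence is a fixed nonzero multiple of $\mathrm d\delta(v_k)$, for $k$ large.

For (i), take for $v_k$ the logarithm of the unipotent part of $g$ in $H_k$. Morphisms of algebraic groups respect Jordan decompositions. So the $v_k$ are compatible, induce $\xi$ on $R$, and are killed by $\mathrm d\delta$. For (ii), $\mathrm d\delta$ is nonzero on $\operatorname{Lie}H_k$ for large $k$, and the maps $\operatorname{Lie}H_{k+1}\to\operatorname{Lie}H_k$ are onto.
\end{proof}

\begin{pro}\label{multiplier}
If $r\ge2$, the group $\delta(\Aut(X))$ is finite. If $r=1$, each $\delta(g)$ is a root of unity or a root of $P_g$.
\end{pro}

\begin{proof}
Assume that $\delta(\Aut(X))$ is infinite. Let $c\in\mathbb T$ be the class of the function $1$. It is nonzero by Proposition \ref{torelli}(ii). By Lemma \ref{fields}(ii) its restriction to $A$ is a coboundary, so $\pol(c)=0$. Hence $\wp=\per(c)$ is a nonzero vector of $\HH^2(U,L)$, and it is fixed by $\Aut(X)$. Both statements now follow from Lemma \ref{coh}.
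\end{proof}

\subsection{Linearization}

Let $(\widehat R,\mathfrak m)$ be the completed local ring of $\widetilde\M$, and let $R_n=\widehat R/\mathfrak m^{n+1}$.

\begin{thm}\label{linearization}
If $g\in\Aut(X)$ acts semisimply on $\HH^2(U,L)$, then it acts semisimply on every $R_n$.
\end{thm}

\begin{proof}
Let $\xi$ be the logarithm of the unipotent part of $g$ on $R_n$. It is a derivation, and we must show that it is zero. Consider the universal deformation over $R_n$. By universality, $\kappa(\xi)=0$ implies $\xi=0$. By Proposition \ref{torelli}(i), it suffices to prove that $\per\,\kappa(\xi)$ and $\pol\,\kappa(\xi)$ vanish.

The element $\wp$ of $\HH^2(U,L)\otimes R_n$ is fixed by $g$, hence killed by the logarithm of the unipotent part of $g$ on this tensor product. Since $g$ is semisimple on the first factor, this logarithm is $1\otimes\xi$. So $\per\,\kappa(\xi)=0$ by \eqref{GM}.

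Let $v$ be the extension of $\xi$ given by Lemma \ref{fields}(i). The differences $\xi_a-v$ are formal relative logarithmic vector fields along $\cD$. Since $\dv v=0$, their coboundary is $(\xi_b-\xi_a,\dv\xi_a)$. So the restriction of $\kappa(\xi)$ to $\mathcal A$ vanishes, and $\pol\,\kappa(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The germ $\M$ is smooth by Proposition \ref{torelli}(iii). By Lemma \ref{coh} and Theorem \ref{linearization}, $f$ is semisimple on all the truncations of $\widehat\OO_{\M}$, which embed in the $R_n$. A basis of eigenvectors of the cotangent space therefore lifts to formal coordinates that are eigenfunctions. In these coordinates $Z_f\cap\M$ is a linear subspace of dimension $\mu$. By Proposition \ref{torelli}(ii), the Zariski tangent space of $Z_f$ has dimension at most $\mu+\nu$. The last assertions follow.
\end{proof}

\begin{thm}\label{finite}
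If $r\ge2$, the group $\Aut(X)$ acts on $\M$ through a finite group.
\end{thm}

\begin{proof}
By Lemma \ref{coh} and Proposition \ref{multiplier}, a subgroup $\Gamma$ of finite index has trivial multiplier, acts trivially on $\HH^2(U,L)$, and preserves each $D_i$. By Lemma \ref{tree}(i), each connected component of $D$ meeting $A$ has a branching curve $E$ with $a_E>1$. By \eqref{deltabeta}, the character $\beta$ attached to $E$ takes finitely many values on $\Gamma$. After shrinking $\Gamma$, we may assume that all these characters are trivial.

By Lemma \ref{tree}(ii), the elements of $\Gamma$ are then unipotent on $\HH^1(W_{|A})$. So they are unipotent on $\mathbb T$, hence on each $R_n$. They are also semisimple on $R_n$ by Theorem \ref{linearization}, so they act trivially.
\end{proof}

\section{Automorphisms of positive entropy}

\subsection{Normal multipliers}

Formula \eqref{deltabeta} says nothing on $\beta$ when $a_E=1$. In this case we use a volume argument over a local field.

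\begin{pro}\label{volume}
Let $X$ be negative, $D$ having simple normal crossings. Assume that $a_E=1$ for one component $E$, and that $a_i<1$ for all the others. If $g$ fixes $E$ pointwise, then $\beta$ is a root of unity.
\end{pro}

\begin{proof}
The surface, $g$, $\sigma$, the curves $D_i$ and a point of $E$ are defined over a finitely generated field. If $\beta$ is not a root of unity, this field embeds in a local field $\Bbbk$ with $|\beta|\ne1$ \cite[Lemma 4.1]{Ti}. Replacing $g$ by $g^{-1}$ if necessary, we assume $|\beta|<1$.

The density $|\sigma|^{-1/r}$ defines a measure on the compact manifold $X(\Bbbk)$, positive on nonempty open sets. It is $g$-invariant, since $\delta(g)=1$ by \eqref{deltabeta}. Locally it is a positive continuous multiple of $\prod|x_i|^{-a_i}|\mathrm dx_1\mathrm dx_2|$, so it is finite on compact sets disjoint from $E$.

Let $h$ be the norm of the canonical section of $\OO_X(E)$ for a continuous metric on $X(\Bbbk)$. The function $(h\circ g)/h$ extends continuously, with value $|\beta|$ on $E(\Bbbk)$. By compactness, there are $\epsilon>0$ and $c<1$ such that $h\circ g\le c\,h$ on $\{h\le\epsilon\}$. Since $E(\Bbbk)\neq\varnothing$, we can choose a point $x_0$ with $0<h(x_0)<\epsilon$.

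The set $B=\{h\ge h(x_0)/2\}$ has finite measure and contains $g^{-1}(B)$. Hence $B\setminus g^{-n}(B)$ has measure zero for all $n\geq 0$. But for large $n$ this set contains a neighborhood of $x_0$, a contradiction.
\end{proof}

\begin{pro}\label{local}
Let $X$ be negative, $D$ having simple normal crossings, and let $f$ have positive entropy. If $D$ is an elliptic curve or a cycle, then $\delta(f)$ is a root of unity. Whenever $\delta(f)$ is a root of unity, so are the local eigenvalues of the iterates of $f$ along every connected component of $D$ that is not a chain of rational curves.
\end{pro}

\begin{proof}
Let $g$ be an iterate preserving each component and each node of $D$.

If $D$ is elliptic, $g$ preserves its normal bundle, which has nonzero degree. So an iterate fixes $D$ pointwise, and we apply \eqref{deltabeta} and Proposition \ref{volume}.

If $D$ is a cycle, then $\sigma$ is a unit times $xy\,\partial_x\wedge\partial_y$ at a node, so $\delta(g)=1$. Number the components and the nodes cyclically, and let $\alpha_i$ be the multiplier of $g_{|D_i}$ at the node joining $D_{i-1}$ to $D_i$. By \eqref{P1} we have $\alpha_{i-1}\,\alpha_i^{D_i^2}\,\alpha_{i+1}=1$. The intersection matrix is nonsingular, so the $\alpha_i$ are roots of unity, and we conclude by \eqref{P1}.

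It remains to treat a tree with a branching component $E$. By Lemma \ref{tree}(ii), we must show that $\beta$ is a root of unity. This follows from \eqref{deltabeta} unless $a_E=1$. Suppose that $a_E=1$ and that $\beta$ has infinite order. The branches at $E$ are then chains. On each of them, \eqref{adj} shows that $\sum_{i=1}^\ell(1-a_i)D_i$ has nonpositive intersection with $D_1,\dots,D_\ell$, and negative intersection with $D_\ell$. By negative definiteness all its coefficients are positive. Thus $E$ is a connected component of $\lfloor\Delta\rfloor$.

We claim that $\HH^1(Y,\OO_Y)=0$. Otherwise, as $g$ lifts to $Y$ with positive entropy, $Y$ is a blowup of a torus. The quotient of the meromorphic two-form $\tau^{-1}$ by the holomorphic one has a divisor supported on periodic curves, so it is constant. This is absurd, because $\tau^{-1}$ has a pole over $E$.

The sheaf $\K_X(\lfloor\Delta\rfloor)$ is an eigensheaf of the direct image of $\OO_Y$, so its $\HH^1$ vanishes. By Serre duality $\HH^1(X,\OO_X(-\lfloor\Delta\rfloor))=0$, and $\lfloor\Delta\rfloor$ is connected. Hence $\lfloor\Delta\rfloor=E$, which contradicts Proposition \ref{volume}.
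\end{proof}

\subsection{The eigenvalues}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{structure} and \eqref{blowup}, we may assume that $D$ has simple normal crossings. The statements on $\delta$ and on $\M$ are Proposition \ref{multiplier} and Theorem \ref{finite}. By Proposition \ref{torelli}(ii), each root of $Q_f$ occurs on $\HH^2(U,L)$, on $\HH^1(W_{|A})$ or on $\HH^1(X,\N)$. Lemma \ref{coh} deals with the first space. For an iterate $g$ preserving each $D_i$, the eigenvalues on the other two are local eigenvalues.

Assume that $r=1$. If $D$ is a tree, it has a branching component with $a_E>1$. Local eigenvalues are then powers of $\beta$, and $\beta^{1-a_E}=\delta(g)$. If $D$ is not a tree, they are roots of unity by Proposition \ref{local}.

If $r\ge2$, the chains of $D$ do not meet $A$ by Lemma \ref{tree}(i), and Proposition \ref{local} applies to all the other connected components.
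\end{proof}

\subsection{The number of moduli}

\begin{proof}[Proof of Theorem \ref{D}]
In case (i), we first perform the blowups of Lemma \ref{structure}. In both cases $D$ is then a tree, by Proposition \ref{local}. It has a branching component $E$ with $A_E=a_E-1>0$. Let $g$ be an iterate of $f$ preserving each component. As $\beta^{-A_E}=\delta(g)$, the number $\beta$ is not a root of unity, and $D$ is star-shaped with center $E$. Thus $f$ preserves $E$. It has finite order on $E$, because it permutes the set $\Sigma$ of nodes on $E$ and $|\Sigma|\ge3$. All curves on the branches have $e_i\ge2$. We use the notation of Lemma \ref{tree}(iii), and say that $\beta^w$ has \emph{weight} $w$.

\medskip
\underline{\textit{The normal bundles}}. The space $\HH^1(E,\N_{E/X})$ has weight $1$. By \eqref{P1}, the weights on $\HH^1(D_i,\N_{D_i/X})$ are $jt_i-t_{i-1}$ with $0<j<e_i$. They are positive, because the sequence $(t_i)$ is increasing when all $e_i\ge2$. Hence $\nu=0$.

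\medskip
\underline{\textit{The polar part}}. By adjunction, $W_{|E}=\T E(-\Sigma)$. We claim that all the weights on the kernel of the surjection $\HH^1(W_{|A})\to\HH^1(E,\T E(-\Sigma))$ are negative.

Filter $W_{|A}$ by removing first the $A_E$ copies of $E$, and then, on each branch, the $A_1$ copies of $D_1$, the $A_2$ copies of $D_2$, and so on. The graded pieces on $E$ are the $W(-jE)_{|E}$, of weight $-j$. A piece on $D_i$ is $W(-Z)_{|D_i}$, where $Z$ has coefficient $A_{i-1}$ along $D_{i-1}$, coefficient $j<A_i$ along $D_i$, and does not contain $D_{i+1}$.

The fiber of $W$ at a node has weight $0$, and its fiber at the end point $p_\ell$ has weight $-t_\ell$. So the weight of $W(-Z)$ at $p_i$ is at most $-jt_{i+1}\le0$. Its weight at $p_{i-1}$ is
\[
-A_{i-1}t_i+jt_{i-1}\ \le\ -A_{i-1}t_i+A_it_{i-1}\ =\ -A_E\ <\ 0 .
\]
The equality holds because $W(-A)$ is generated by $\sigma$, which has weight $-A_E$. By \eqref{P1}, the weights on $\HH^1(W(-Z)_{|D_i})$ lie strictly between the weights at $p_{i-1}$ and $p_i$. This proves the claim.

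\medskip
\underline{\textit{End of the proof}}. The number $\delta^{-1}$ is a simple root of $P_f$. So by Lemma \ref{coh}, $1$ is a simple eigenvalue of $f_*$ on $\HH^2(U,L)$. Since $f_*$ is semisimple on $\mathbb T$, Proposition \ref{torelli}(ii) gives
\[
\mu=\dim\HH^1(E,\T E(-\Sigma))^{f}.
\]
The invariant part of the direct image of $\T E(-\Sigma)$ on $E/\langle f\rangle\simeq\mathbb P^1$ is the sheaf of vector fields vanishing at the $s$ marked points. Since $s\geq3$, we get $\mu=s-3$, and (ii) follows from Theorem \ref{C}. In case (i) we have $|\Sigma|=3$, so $\mu=\nu=0$. Thus $1$ is not an eigenvalue on the blown-up surface, nor on $X$ by \eqref{blowup}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Irreducible anticanonical curves}\label{irred}

\begin{cor}\label{cusp}
Let $X$ be a basic rational surface of Picard number $\rho$, with $\K_X^2<0$ and an irreducible reduced anticanonical curve $C$. Let $f$ be an automorphism with multiplier $\delta$.
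\begin{enumerate}
\item[(i)] If $C$ is cuspidal, then
$\displaystyle Q_f(x)=\frac{\delta^\rho P_f(x/\delta)}{(x-1)(x-\delta)}\prod_{j=4}^{\rho-5}(x-\delta^{-j})$.
\item[(ii)] If $C$ is smooth, then
$\displaystyle Q_f(x)=\frac{\delta^\rho P_f(x/\delta)\,(x-\delta^2)}{x-\delta}\,\theta(\N_{C/X})$,
and the roots of $\theta(\N_{C/X})$ are roots of unity.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\HH^0(X,\T X)=0$ by \cite[\S3.1.2]{Gr}, and $\HH^1(U)=\HH^3(U)=0$. In (ii), $A=0$ and $\HH^2(U)$ is an extension of $\HH^1(C)$ by $\NS_\C(X)/\C C$. The eigenvalues on $\HH^1(C)$ are $\delta^{\pm1}$. We conclude by Theorem \ref{A} and Proposition \ref{volume}.

In (i), blow up three times as in Lemma \ref{structure}. Then $A=E$ and $\beta=\delta^{-1}$, and the sheaves $W_{|E}$ and $\N_{E/X}$ have degree $-1$. The three branches have $e=2,3,\rho-4$, and each contributes $\beta,\dots,\beta^{e-1}$ to $\theta(\N)$. Besides, $\Pi_2=\delta^\rho P_f(x/\delta)/(x-\delta)$. By \eqref{blowup}, we must remove the eigenvalues at the three centers, which are $(\beta^2,\beta^3)$, $(\beta,\beta^2)$ and $(\beta,\beta)$.
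\end{proof}

Our $\delta$ is the number $a_f$ of \cite{Gr}, and dividing all these eigenvalues by $\delta$ gives the formulas printed there. The twist can be checked independently. For the automorphisms $(x,y)\mapsto(y,(y+a)/(x+b))$ of \cite{BK1}, the Atiyah--Bott formula gives $\operatorname{Tr}f_*=b/(a-b)$. On the cuspidal family of \cite[(2.1)]{BK1}, where $t=\delta^{-1}$, this equals $(1+t)(1-t^5)/(t^3-t-1)$. Using $P_f(t)=0$, one finds the same value from (i).

\subsection{The rotation domains of Bedford and Kim}

In \cite[Theorem 2.3]{BK3}, certain maps $f(x,y)=(y,-\delta x+cy+y^{-1})$, with $\delta$ not a root of unity, are lifted to automorphisms. The restriction of $f$ to the line at infinity $E$ has order $n$; we take $n\geq4$. The polar divisor of $\mathrm dx\wedge\mathrm dy$ is $3E+\sum_{i=1}^n(2\mathcal F_i^1+\mathcal F_i^2)$. It is a star with $n$ branches, permuted cyclically by $f$, and it contains no $(-1)$-curve. Theorem \ref{D} shows that $Z_{f^k}$ is smooth for all $k\geq1$, and that
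\[
\mathrm m(X,f^k)=\begin{cases}n-3&\text{if } n\mid k,\\ \gcd(k,n)-1&\text{otherwise.}\end{cases}
\]
Thus $f$ is rigid, while its iterate $f^n$ has exactly $n-3$ moduli.

\subsection{Coble surfaces}

Assume that $|-\K_X|=\varnothing$ and that $|-2\K_X|$ contains a smooth curve $C=C_1+\dots+C_n$. The $C_i$ are $(-4)$-curves, and the double cover $Y$ is a K3 surface \cite{DZ}. Vector fields on $X$ would lift to $Y$, so there are none, and $X$ is negative with $r=2$ and $A=0$. We write $\HH^{1,1}(Y)^-$ for the anti-invariant part of $\HH^{1,1}(Y)$.

\begin{cor}
There is an exact sequence of $\Aut(X)$-modules
\[
0\to\operatorname{Hom}\big(\HH^{2,0}(Y),\HH^{1,1}(Y)^-\big)\to\HH^1(X,\T X)\to\delta\otimes\HH^0(C,\T C)^*\to0,
\]
and the action on the first term has finite image. Moreover,
\[
\HH^1(X,\T X)^*\simeq\delta^{-1}\otimes\HH^1(X,\T X(-C)).
\]
\end{cor}

\begin{proof}
Here $\HH^k(U,L)=\HH^k(Y)^-\otimes\C\tau$, and $\wp$ spans $F^2\HH^2(U,L)$. The section $\sigma$ gives an equivariant isomorphism $\K_X^{-2}\simeq\delta\otimes\OO_X(C)$, so $\N\simeq\delta\otimes\K_C^2$ by adjunction. The sequence follows from Proposition \ref{torelli}(ii), and the finiteness from Theorem \ref{finite}. The last isomorphism is Serre duality, since $\Omega^1_X\otimes\K_X=\T X\otimes\K_X^2$.
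\end{proof}

If $f$ preserves $C_i$ and has multiplier $\alpha_i$ at a fixed point of $C_i$, this curve contributes the eigenvalues $\delta$, $\delta\alpha_i$ and $\delta\alpha_i^{-1}$.

The last isomorphism determines the extension. Let $\Gamma$ be the subgroup of finite index that acts trivially on $\M$, preserves each $C_i$ and has trivial multiplier. Trivializing the family of boundary curves over $\M$, we get representations $\phi_b\colon\Gamma\to\Aut(C)$ for $b\in\M$. The space $\HH^1(X,\T X(-C))$ is tangent to the space of pairs $(b,u)$, where $u$ is an identification of $C$ with its deformation $C_b$. So the dual of the representation of $\Gamma$ on $\HH^1(X,\T X)$ is the differential at $(0,\mathrm{id})$ of the action
\[
g\cdot(b,u)=\big(b,\ \phi_b(g)\circ u\circ\phi_0(g)^{-1}\big).
\]

\subsection{The example on $\mathbb P^2$ blown up in $15$ points}

The automorphism $\psi$ of \cite[\S6]{Gr} turns out to be covered by Theorem \ref{B}. In the chart $z=1$, put $u=x-\alpha$, where $\alpha$ is the parameter of that example. Substitution shows that $\psi$ preserves the tricuspidal quartic
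\[
4u^2+4uy(y^2-1)+(y^2-1)^2=0,\qquad y=\frac{t^2+1}{2t},\quad u=-\frac{(t^2-1)^2}{8t^3},
\]
and acts on it by $t\mapsto(1-t)/(t+3)$. Its cusps lie at the three infinitely near points that are blown up, and its strict transform $C$ is a $(-8)$-curve. With the names of the exceptional curves used there,
\[
-4\K_X\sim3C+\textstyle\sum\,(2E+F+2G+H),
\]
the sum being over the three points. So $r=4$, and one checks that $\delta=1$.

The three trees have a branching curve $G$, so the only chain is $C$. We have $\N_{C/X}\simeq\K_C^4$ equivariantly, and the multipliers of $\psi_{|C}$ are $-\lambda^{\pm1}$ with $\lambda=(3+\sqrt5)/2$. By \eqref{P1}, the eigenvalues on $\HH^1(C,\N_{C/X})$ are the $(-\lambda)^j$ with $|j|\le3$. Those with $j\neq0$ are the roots of
\[
(x^2+3x+1)(x^2-7x+1)(x^2+18x+1).
\]
This is exactly the non-cyclotomic part of the polynomial obtained by computer in \cite{Gr}.

\subsection{Obstructed pairs}\label{obstructed}

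We end by showing that $Z_f\cap\M$ cannot be replaced by $Z_f$ in Theorem \ref{C}.

\begin{pro}
There is a rational surface with a smooth irreducible anticanonical curve and an automorphism of positive entropy whose deformation space is not smooth.
\end{pro}

\begin{proof}
Blanc \cite{Bl} constructs a surface $X$ with a smooth anticanonical curve $C$ and three involutions that fix $C$ pointwise and generate the free product of three groups of order two. Words of even length act trivially on $\T C$ and on $\N_{C/X}$, so their commutators act trivially on $\T X_{|C}$. These commutators generate a nonabelian free group, which acts faithfully on $\NS(X)$. It contains an element $f$ of positive entropy, because a discrete group of hyperbolic isometries without loxodromic element is virtually abelian.

Blow up $k$ distinct points of $C$, and let $f'$ be the lift of $f$ to the resulting surface $X'$. By \eqref{blowup}, the Zariski tangent space of $Z_{f'}$ has dimension at least $2k$. The map $\mathcal B_{X'}\to\mathcal B_X$ sends $Z_{f'}$ to $Z_f$. Its central fiber is a germ of $X^k$, in which the fixed locus of $f$ has dimension $k$. Hence $\dim Z_{f'}\le\dim Z_f+k$, and $Z_{f'}$ is not smooth as soon as $k>\dim Z_f$.
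\end{proof}

\end{document}
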